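\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\PP{\mathbf{P}}
\newcommand\U{\mathbf{U}}
\newcommand\SU{\mathbf{SU}}
\newcommand\E{\mathcal{E}}
\newcommand\LL{\mathcal{L}}
\newcommand\X{\mathfrak{X}}
\newcommand\prin{_{\mathrm{prin}}}
\newcommand\reg{_{\mathrm{reg}}}
\newcommand\inv{^{-1}}
\newcommand\quot{/\!\!/}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{A functorial de Rham theorem for symplectic quotients}
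\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Sjamaar's de Rham complex of a singular symplectic
quotient depends on the presentation of the quotient.  We embed it in
a complex which depends only on the algebra of smooth functions, and
whose de Rham isomorphism is natural with respect to all smooth maps.
The larger complex is a Lichnerowicz complex, so the cohomology of the
quotient is also a Poisson cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Hamiltonian $G$-manifold with moment map $\Phi$ and let
$X=\Phi\inv(0)/G$ be its symplectic quotient.  Sjamaar \cite{sjamaar}
proved that the real cohomology of $X$ is computed by the complex
$\Omega(X)$ of those forms on the top stratum which are induced by
forms on $M$.  For manifolds de Rham's theorem says more: the complex
is intrinsic, forms pull back along all smooth maps, and the
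isomorphism is the natural transformation given by integration over
smooth simplices.  Sjamaar's pullbacks are defined only for certain
equivariant maps of the ambient manifolds, and he pointed out that
$\Omega(X)$ seems to depend on the presentation of $X$ as a quotient.

Several authors have returned to this point.  Watts \cite{watts} and
Karshon and Watts \cite{karshon-watts} gave a diffeological
description of $\Omega(X)$ at regular values of $\Phi$.  Barbieri,
Watts and Ziegler \cite{bwz} showed that at singular values too the
reduced symplectic form pulls back along maps which lift smoothly to
$M$.  (See also \cite{bcs,hes} for forms defined in terms of
derivations, and \cite{drs} for an enlargement of $\Omega(X)$ in the
case of circle actions.)

In this note we first show that $\Omega(X)$ is not determined by $X$,
even as a Poisson space (Proposition \ref{proposition;dependence}).
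We then prove de Rham's theorem for $X$ in its full classical form
(Theorem \ref{theorem;derham}).  There is a complex $\E(X)$,
functorial in the algebra $C^\infty(X)$, which contains the complex
$\Omega(X)$ of every presentation as a quasi-isomorphic subalgebra,
and integration is a natural isomorphism $H(\E(X))\cong H(X,\R)$.  The
main difficulty is to show that a form in $\Omega(X)$ has a smooth
pullback along an \emph{arbitrary} smooth map into $X$.  Such a map
may pass in and out of the singular strata and need not lift to $M$.
Finally we identify $\E(X)$ with the complex of multiderivations of
the Poisson algebra $\E^0(X)$ (Theorem \ref{theorem;poisson}).  This
extends Lichnerowicz's computation \cite{lichnerowicz} of the Poisson
cohomology of a symplectic manifold.  The results hold for proper
actions of arbitrary Lie groups, with no hypothesis on the
singularities.

\section{Review}\label{section;review}

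Let a Lie group $G$ act properly on a second countable symplectic
manifold $(M,\omega)$ with equivariant moment map $\Phi$.  Put
$Z=\Phi\inv(0)$ and $X=Z/G$.  The components of $X$ can be treated one
at a time, so we assume $X$ to be connected.  The following facts are
in \cite{acg,bates-lerman,sjamaar-lerman}.

The invariant smooth functions on $M$ induce a Poisson algebra
$C^\infty(X)$ of functions on $X$, which contains partitions of unity.
The space $X$ is stratified by symplectic manifolds.  One stratum,
$X\prin=Z\prin/G$, is open, dense and connected.  We denote its
dimension by $2n$, and the Hamiltonian vector field of a function $f$
on it by $v_f$.

If $M=V$ is a unitary module over a compact group $K$, with its
quadratic moment map, we call $X$ a \emph{linear quotient}.  Then $Z$
is a cone, and the dilations of $V$ descend to $X$.  By Schwarz's
theorem \cite{schwarz} the elements of $C^\infty(X)$ are the smooth
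functions of $p=(p_1,\dots,p_l)$, where the $p_i$ are homogeneous
generators of $\R[V]^K$.  The map $p$ embeds $X$ in $\R^l$ as a closed
semialgebraic set.

Every point $x$ of a general quotient has a neighbourhood which is
isomorphic, together with its functions, brackets and strata, to a
ball about the vertex of a linear quotient $Z_V/K$.  We call this the
\emph{model centred at $x$}.  The isomorphism comes from a local
normal form for $M$ in which $Z$ becomes $G\times_KZ_V$.  So a map
which lifts smoothly to $Z$ also lifts, locally, to $Z_V$.

Sjamaar's complex $\Omega(X)$ consists of the forms on $X\prin$ whose
lift to $Z\prin$ is the restriction of a form on $M$, which can be
taken invariant.  The associated sheaves are a fine resolution of the
constant sheaf $\R$ \cite[\S\S~5, 8]{sjamaar}.

Let each of $X$ and $X'$ be a symplectic quotient or a manifold.  A
map $f\colon X'\to X$ is \emph{smooth} if $f^*C^\infty(X)\subseteq
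C^\infty(X')$.  As for manifolds, the existence of a proper smooth
function implies that all characters of $C^\infty(X)$ are point
evaluations.  Thus smooth maps are the same thing as homomorphisms of
$\R$-algebras $C^\infty(X)\to C^\infty(X')$.

\section{Dependence on the presentation}\label{section;dependence}

Let $\U(1)$ act on pairs $(z,w)\in\C^3\times\C$ with weights
$(1,1,1,-1)$, and let $\SU(2)$ act on pairs
$(a,b)\in\C^3\times\C^3=\C^2\otimes\C^3$ through the first factor.
The zero fibres are
$$
Z_1=\{\abs z=\abs w\},\qquad Z_2=\{\abs a=\abs b,\ a\cdot\bar b=0\}.
$$
The invariants $\zeta=wz$ and $\zeta=a\times b$ identify the two
quotients $X_1$ and $X_2$ with $\C^3$.

\begin{proposition}\label{proposition;dependence}
Under this identification $C^\infty(X_1)=C^\infty(X_2)$ as Poisson
algebras, but $\Omega^3(X_1)\ne\Omega^3(X_2)$.
\end{proposition}

\begin{proof}
The invariant polynomials are generated by $\zeta$, $\bar\zeta$ and
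the invariant Hermitian forms.  On $Z_1$ and $Z_2$ respectively the
latter are
$$
z_i\bar z_j=\frac{\zeta_i\bar\zeta_j}{\abs\zeta},\quad
\abs w^2=\abs\zeta,\qquad\text{and}\qquad
a_i\bar a_j+b_i\bar b_j
=\abs\zeta\delta_{ij}-\frac{\bar\zeta_i\zeta_j}{\abs\zeta}.
$$
These two families have the same span, so the algebras agree.  On both
fibres $\bar\zeta\cdot d\zeta=\abs\zeta\,\bar v\cdot dv$, where $v$ is
the ambient coordinate vector.  Hence the symplectic forms agree.

Consider the form $\gamma=d\zeta_1\wedge d\zeta_2\wedge
d(\bar\zeta_3/\abs\zeta)$.  On $Z_1\setminus\{0\}$ we have
$$
2\gamma=d\bigl((z_1dz_2-z_2dz_1)\wedge(w\,d\bar z_3-\bar z_3dw)\bigr),
$$
so $\gamma\in\Omega(X_1)$.  Suppose that $\gamma$ is induced by a form
$\beta$ on $\C^3\times\C^3$.  Since $\gamma$ is homogeneous, we can
replace $\beta$ by a homogeneous term of its Taylor series, and so
assume it to be polynomial.  Now complexify, replacing $\bar a$, $\bar
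b$ by independent vectors $a'$, $b'$ and $\abs\zeta$ by $a\cdot a'$.
The identity $\beta=\gamma$ persists on the manifold
$$
a\cdot b'=b\cdot a'=0,\qquad a\cdot a'=b\cdot b'\ne0,
$$
because this is the orbit of $\mathbf{GL}(3,\C)\times\C^\times$ which
complexifies the orbit $Z_2\setminus\{0\}$ of $\U(3)\times\R_{>0}$.
For $y\ne0$ the polynomial map of $(x,y,\lambda)\in\C^3$ given by
$$
a=(0,0,1),\quad b=(y,-x,0),\quad a'=(-\lambda x,-\lambda y,y),\quad
b'=(1,0,0)
$$
takes values in this manifold, and it pulls $\gamma$ back to $dx\wedge
dy\wedge d\lambda$.  By continuity it pulls $\beta$ back to $dx\wedge
dy\wedge d\lambda$ on all of $\C^3$.  This is impossible, since the
derivative of the map with respect to $\lambda$ vanishes at $x=y=0$.
\end{proof}

\section{The intrinsic de Rham sheaf}\label{section;sheaf}

By a \emph{plot} of $X$ we mean any smooth map $q\colon U\to X$, where
$U$ is open in some $\R^m$.  Plots need not lift to $Z$.  For
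instance, the smooth functions on $\C/\{\pm1\}$ are those of $w=z^2$
and $\abs w$, so $w=u_1^2+u_2^2$ is a plot, and it has no smooth lift.
Following Souriau's recipe (cf.\ \cite{watts}), we define an element
$\alpha$ of $\E^k(X)$ to be a collection of forms
$\alpha_q\in\Omega^k(U)$, one for each plot, such that $\alpha_{q\circ
h}=h^*\alpha_q$ for all smooth $h\colon U'\to U$.

The same definition applied to open subsets gives a sheaf $\E$ of
differential graded algebras and of $C^\infty$-modules.  On a manifold
it is the usual de Rham sheaf.  A smooth map $f\colon X'\to X$ induces
$f^*\colon\E(X)\to\E(X')$ by $(f^*\alpha)_q=\alpha_{f\circ q}$.  By
Boman's theorem \cite{boman}, $\E^0(X)$ is the algebra of functions
which are smooth along all smooth curves.

\begin{lemma}\label{lemma;injective}
The restriction map $\E(X)\to\Omega(X\prin)$ is injective.  Its image
is stable under $i(v_f)$ for all $f\in C^\infty(X)$.
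\end{lemma}

\begin{proof}
Suppose that $\alpha$ vanishes on $X\prin$.  In the model centred at a
point $x$ the stratum of $x$ is $V^K$.  For $z\in(Z_V)\prin$ the plot
$V^K\times\R\to Z_V/K$ given by $(u,s)\mapsto[u+sz]$ is in the
principal stratum for $s\ne0$.  Letting $s\to0$ we see that $\alpha$
vanishes on every stratum.  Now let $q\colon U\to X$ be any plot.
Every nonempty open subset of $U$ contains another which is mapped,
smoothly, into a single stratum: take a stratum of greatest dimension
meeting its image.  Hence $\alpha_q=0$.

The Hamiltonian flow of an invariant extension of $f$ descends to a
local flow $\psi_s$ on $X$.  If $q$ is a plot, then so is $\tilde
q(s,u)=\psi_s(q(u))$, by Schwarz's theorem for $\R\times V$.  The
restrictions of the forms $i(\partial/\partial s)\alpha_{\tilde q}$ to
$s=0$ define an element of $\E(X)$ which extends $i(v_f)\alpha$.
\end{proof}

From now on we regard $\E(X)$ as a subcomplex of $\Omega(X\prin)$.  It
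is not obvious that it contains even the symplectic form.  The
following criterion is the heart of the paper.  Its necessity is part
of Lemma \ref{lemma;injective}, and its sufficiency is proved in
Sections \ref{section;complex}--\ref{section;taylor}.

\begin{theorem}\label{theorem;criterion}
A $k$-form $\alpha$ on $X\prin$ belongs to $\E^k(X)$ if and only if
\begin{equation}\label{equation;criterion}
\alpha(v_{f_1},\dots,v_{f_k})\in\E^0(X)\qquad\text{for all
$f_1,\dots,f_k\in C^\infty(X)$.}
\end{equation}
\end{theorem}

Granting this we obtain our de Rham theorem.  A \emph{smooth simplex}
in $X$ is the restriction to the standard simplex of a plot defined
near it.

\begin{theorem}\label{theorem;derham}
\begin{enumerate}
\item
For every presentation of $X$ as a symplectic quotient, $\Omega(X)$ is
a differential graded subalgebra of $\E(X)$, and the inclusion induces
an isomorphism in cohomology.  In particular every form in $\Omega(X)$
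has a functorial smooth pullback along every smooth map from a
manifold to $X$.
\item
Integration over smooth simplices induces a ring isomorphism
$$
H(\E(X))\cong H(X,\R),
$$
which is natural with respect to all smooth maps between symplectic
quotients or manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha\in\Omega^k(X)$ and $f_i\in C^\infty(X)$ be induced by
invariant $\tilde\alpha$ and $\tilde f_i$ on $M$.  Then
$\alpha(v_{f_1},\dots,v_{f_k})$ is induced by the invariant function
$\tilde\alpha(v_{\tilde f_1},\dots,v_{\tilde f_k})$.  So
$\alpha\in\E^k(X)$ by Theorem \ref{theorem;criterion}.

Let $O$ be a ball about the vertex of a linear quotient.  If $q\colon
U\to O$ is a plot, then $\tilde q(s,u)=s\,q(u)$ is a plot of $O$ near
$[0,1]\times U$, because the $p_i$ are homogeneous.  The formula
$(\kappa\alpha)_q=\int_0^1i(\partial/\partial s)\alpha_{\tilde q}\,ds$
defines a chain homotopy on $\E(O)$ between the identity and
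evaluation at the vertex.  Hence $\E$ is a fine resolution of $\R$,
and the morphism of fine resolutions $\Omega\to\E$ is a
quasi-isomorphism on global sections.

The same contraction shows that the sheaves of smooth, and of
continuous, singular cochains are fine resolutions of $\R$.
Integration and restriction are morphisms of resolutions.  The
standard argument \cite[Ch.~5]{warner} now shows that both induce
isomorphisms in cohomology, and that the resulting isomorphism
$H(\E(X))\cong H(X,\R)$ is multiplicative.  Both commute with smooth
maps at the level of cochains.
\end{proof}

\section{The complexified quotient}\label{section;complex}

In this section and the next two, $X=Z/K$ is a linear quotient, and
functions and forms are complex-valued.  We identify the
complexification of the real vector space $V$ with $T^*V=V\times V^*$
by sending $v$ to the covector $v^*=\langle\cdot,v\rangle$ at $v$.
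Let $N$ be the Zariski closure of $Z$ in $T^*V$.  The principal
stratum $Z^0$ of $Z$ for the identity component of $K$ is a connected
analytic manifold which is dense in $Z$.  Therefore $N$ is irreducible
of dimension $\dim Z^0$.

Let $A=\C[N]^K$ be the graded Poisson algebra of polynomial functions
on $X$ and let $B$ be its normalization.  Put $X_\C=\Spec A$ and
$Y=\Spec B$, and let $\nu\colon Y\to X_\C$ be the natural map.  Both
varieties have dimension $2n$, and $X$ is Zariski dense in $X_\C$.

\begin{lemma}\label{lemma;branch}
Every point of $X$ has exactly one preimage in $Y$.  The variety $N$
is unirational.
\end{lemma}

\begin{proof}
By the Kempf--Ness theorem (see \cite{schwarz;topology}) a point $v\in
Z$ has a closed $K^\C$-orbit with stabilizer $H^\C$, where $H=K_v$,
and $X$ is homeomorphic to $V\quot K^\C$.  So $\dim V\quot K^\C=n$.

For a smooth affine $K^\C$-variety $W$ let $D(W)\subseteq T^*W\quot
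K^\C$ be the closure of the set of classes of the covectors $df_w$,
where $w\in W$ and $f$ is an invariant regular function.  If
$f_1,\dots,f_j$ generate the holomorphic invariants of $V$, then
$D(V)$ is the closure of the image of the map
$$
V\quot K^\C\times\C^j\to T^*V\quot K^\C,\qquad
([u],c)\mapsto\Bigl[\sum c_i(df_i)_u\Bigr].
$$
The $(df_i)_u$ span a space of dimension at most $n$.  Thus $D(V)$ is
an irreducible cone of dimension at most $2n$.

Let $v\in Z$ and let $S$ be the orthogonal complement of
$T_v(K^\C v)$.  By Luna's slice theorem \cite{luna} there is a
saturated affine neighbourhood $S_0$ of $0$ in $S$ such that the map
$$
W=K^\C\times_{H^\C}S_0\to V,\qquad[g,s]\mapsto g(v+s),
$$
is the base change of an \'etale map $S_0\quot H^\C\to V\quot K^\C$.
Hence $T^*W\quot K^\C\to T^*V\quot K^\C$ is \'etale, the differentials
of invariants at corresponding points of $W$ and $V$ span the same
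space, and $D(W)$ is the preimage of $D(V)$.  Restriction of covectors
to $S_0$ identifies $D(W)$ with the open subset $D(S_0)$ of $D(S)$,
where $D$ is now formed with respect to $H^\C$.

The covector $v^*$ annihilates $T_v(K^\C v)$, and its restriction
$\xi$ to $S$ is an invariant linear function.  It follows that $v^*$
is the differential at $v$ of an invariant polynomial.  So $X\subseteq
D(V)$, and $X_\C=D(V)$ by dimension.  Translation by $-\xi$ in the
fibres of $T^*S$ preserves $D(S)$.  Therefore the germ of $X_\C$ at
$[v]$ is analytically isomorphic to that of $D(S)$ at its vertex.  The
normalization of an irreducible cone has one point over the vertex,
which proves the first assertion.

For the second we may take $K$ connected.  Let $v\in Z\prin$ and let
$E$ be the set of all $df_u$ with $f$ invariant and $u\in K^\C V^H$.
It contains $Z\prin$ and is the image of $K^\C\times V^H\times\C^j$
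under a morphism.  By the slice theorem the points of $V^H$ near $v$
lie in $K^\C(v+S^H)$, and $\dim S^H\le n$.  Hence $\dim E\le\dim
K/H+2n=\dim N$, so $N$ is the closure of $E$.
\end{proof}

Let $\Omega^k_A$ be the module of K\"ahler forms of $A$.  Let
$\Omega^{[k]}_B$ be the module of \emph{reflexive} forms on $Y$,
i.e.\ algebraic $k$-forms on the smooth locus $Y\reg$.  Both are
finitely generated over $A$.  The inverse of the Poisson bracket is a
rational $2$-form $\omega$ on $Y$.  For tori, for $\SU(2)$ and for
$3$-large modules the first assertion of the next lemma is due to
Herbig, Schwarz and Seaton \cite{hss}, who also show that $A=B$ in
those cases.

\begin{lemma}\label{lemma;symplectic}
The form $\omega$ is symplectic on $Y\reg$, and $Y$ has canonical
singularities.  Evaluation on Hamiltonian vector fields is an
isomorphism $\Omega^{[k]}_B\cong\Hom_A(\Omega^k_A,B)$.
\end{lemma}

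\begin{proof}
Let $\tilde Y\to Y$ be a resolution.  The projection
$N\times_{X_\C}\tilde Y\to\tilde Y$ is a good quotient by $K^\C$, so
it maps closed invariant sets to closed sets.  Hence the closure of
the graph of the rational map $N\dashrightarrow\tilde Y$ maps onto
$\tilde Y$.  Let $T$ be a resolution of this closure.  The pullback of
$\omega$ to $T$ is regular, because it agrees with the pullback of the
constant symplectic form of $T^*V$.  Every prime divisor of $\tilde Y$
is dominated by a divisor of $T$, at a general point of which the map
has the form $(x_1,x_2,\dots)\mapsto(x_1^e,x_2,\dots,x_{2n})$.  Such a
map removes no poles.  So $\omega$ is regular on $\tilde Y$.

By Seidenberg's theorem \cite{seidenberg} derivations of $A$ extend to
$B$, so the $v_f$ with $f\in A$ are regular on $Y\reg$.  Their flows
preserve the locus where $\omega$ degenerates, and also the locus
where the $v_f$ fail to span the tangent space.  Suppose that one of
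these loci contains a prime divisor $D$.  Then the $v_f$ are tangent
to $D$.  Since $\nu$ is finite, the forms
$df|_D=i(v_f)(\omega|_D)$ span the cotangent space of $D$ at a general
point.  So $\omega|_D$ is nondegenerate there, which is absurd as
$\dim D$ is odd.

Thus $\omega^n$ has no zeros on $Y\reg$.  This means that $Y$ has
symplectic singularities, which are canonical \cite{beauville}.
Moreover the $v_f$ span the tangent space outside a set of codimension
$2$.  So a rational form is reflexive if and only if its values on the
$v_f$ lie in $B$, which is the last assertion.
\end{proof}

We can therefore apply a theorem of Kebekus \cite[Theorems 1.3,
5.2]{kebekus}.  A reflexive form $\alpha$ on a variety $Y$ with
canonical singularities has a pullback, which is a regular form, along
every morphism $T\to Y$ from a smooth variety, even one with image in
the singular locus.  This pullback is linear over functions, is
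compatible with morphisms $T'\to T$, and is the usual one on K\"ahler
forms.  By Popescu's theorem \cite{popescu} every regular Noetherian
$\C$-algebra $R$ is a filtered colimit of smooth $\C$-algebras.  So
each homomorphism $\phi\colon B\to R$ determines a form
$\phi^*\alpha\in\Omega^k_{R/\C}$, naturally in $R$.

Let us say that $\alpha$ \emph{vanishes on} a closed subset of $Y$ if
its pullback to every smooth variety mapping into that subset is zero.

\begin{lemma}\label{lemma;estimate}
Suppose that $\alpha\in\Omega^{[k]}_B$ vanishes on the common zero set
of $s_1,\dots,s_j\in B$.  Then there is $\epsilon>0$ with the
following property.  Let $R$ be a regular $\C$-algebra with a
multiplicative non-archimedean norm which is trivial on $\C$.  Let
$\partial_1,\dots,\partial_k$ be $\C$-linear derivations of $R$ with
$\norm{\partial_ih}\le C\norm h$ for all $h$, and let $\phi\colon B\to
R$ take values of norm at most $1$.  Then
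$$
\norm{(\phi^*\alpha)(\partial_1,\dots,\partial_k)}
\le C^k\max_i\norm{\phi(s_i)}^\epsilon.
$$
In particular, taking $s_1=1$, the left side is at most $C^k$ for
every $\alpha$.
\end{lemma}

\begin{proof}
We may replace $R$ by its fraction field.  By resolution of
singularities and Noetherian induction there are finitely many proper
maps $T\to Y$ from smooth irreducible varieties with two properties.
Every field-valued point of $Y$ lifts to one of them, and the zero set
of the $s_i$ in each $T$ is either all of $T$ or a divisor with simple
normal crossings.  By properness $\phi$ lifts to a point of some $T$
with values in the valuation ring of $R$.  In the first case
$\phi^*\alpha=0$.  In the second, cover $T$ by finitely many affine
charts with \'etale coordinates $x_i$ in which the divisor is
$x_1\cdots x_e=0$.  Since $\alpha$ restricts to zero on each
component, it is $x_1\cdots x_e$ times a combination, with regular
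coefficients, of products of the forms $dx_i/x_i$ ($i\le e$) and
$dx_i$ ($i>e$).  So the left side is at most $C^k\norm{x_1\cdots
x_e}$.  By the Nullstellensatz a fixed power of $x_1\cdots x_e$ lies
in the ideal generated by the $s_i$.
\end{proof}

\section{Pullbacks along plots}\label{section;pullback}

In this section we extend Kebekus's pullback from algebraic to
$C^\infty$ maps.

\begin{proposition}\label{proposition;pullback}
Every $\alpha\in\Omega^{[k]}_B$ agrees on a dense open subset of
$X\prin$ with an element of $\E^k(X)$.
\end{proposition}

The prototype of such a statement is Joris's theorem \cite{joris} that
a function is smooth if its square and its cube are.  Like Amemiya and
Masuda \cite{amemiya-masuda} in their proof of that theorem, we work
with Taylor series.  We first construct the Taylor series of the
pullback at each point, and then compare the series at nearby points
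by means of Robinson's valued fields \cite{robinson}.

Fix a plot $q\colon U\to X$, where $U\subseteq\R^m$, and write
$t=(t_1,\dots,t_m)$.  For $u\in U$ let $\phi_u\colon A\to\C[[t]]$ send
$a$ to the Taylor series of $a\circ q$ at $u$.  Fix also a sequence
$(u_j)$ converging in $U$ and a nonprincipal ultrafilter on the
indices.  Let ${}^*\C$ be the corresponding ultrapower of $\C$.  The
$\phi_{u_j}$ define, coefficient by coefficient, a homomorphism
$\phi_*\colon A\to{}^*\C[[t]]$.  Each coefficient of $\phi_*(a)$ is
bounded by a real number.

A \emph{scale} is a positive infinitesimal $r\in{}^*\R$.  Call
$x\in{}^*\C$ \emph{$r$-moderate} if $\abs x\le r^{-d}$ for some integer
$d$, and \emph{$r$-negligible} if $\abs x\le r^d$ for all integers
$d$.  We apply these words to a series if they apply to all its
coefficients.  The moderate elements modulo the negligible ones form a
field with the non-archimedean absolute value
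$$
\abs x_r=\inf\{\,2^{-\lambda}\mid\lambda\in\R,\ \abs x\le r^\lambda\,\},
$$
which is trivial on $\C$.  Let $F_r$ be its completion.  For
$0<\rho<1$ let $T_{r,\rho}$ be the Tate algebra of series $h=\sum
h_\mu t^\mu$ over $F_r$ with $\abs{h_\mu}_r\rho^{\abs\mu}\to0$.  This
is a regular Noetherian domain.  Its norm $\norm
h=\max\abs{h_\mu}_r\rho^{\abs\mu}$ is multiplicative, and
$\norm{\partial h/\partial t_i}\le\rho\inv\norm h$.  Reducing $\phi_*$
we get a homomorphism $\phi_r\colon A\to T_{r,\rho}$ with values of
norm at most $1$.  Its kernel is a prime ideal $\eta_r$, which does
not depend on $\rho$.

\begin{lemma}\label{lemma;lift}
Let $\eta$ be the kernel of $\phi_r$ or of $\phi_u$.  Then exactly one
prime of $B$ lies over $\eta$, and it has the same residue field as
$\eta$.  Consequently $\phi_r$ and $\phi_u$ extend uniquely to $B$.
\end{lemma}

\begin{proof}
The case of $\phi_u$ is that of a constant sequence, so let
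$\eta=\eta_r$.  For $a\in A$ let $m(a)\in{}^*\R$ be the supremum of
$\abs{a\circ q}$ on the ball of radius $r$ about the point $(u_j)$.
Then $a\in\eta$ if and only if $m(a)$ is $r$-negligible.  This follows
from Taylor's formula with remainder $O(r^d)$ and from the equivalence
of norms on polynomials of degree less than $d$, for every $d$.

Let $s_i$ be generators of $\eta$ and let $\Sigma\subseteq X_\C$ be
their zero set.  If $a\in A$ vanishes on $\Sigma\cap X$, then
{\L}ojasiewicz's inequality gives $\abs a^e\le C\sum\abs{s_i}$ on any
given compact part of $X$, and so $a\in\eta$.  Thus $\Sigma\cap X$ is
Zariski dense in $\Sigma$.  By Lemma \ref{lemma;branch} a general
point of $\Sigma$ has one preimage in $Y$, which proves the first
assertion.  Hence $\phi_r$ and $\phi_u$ extend uniquely to maps from
$B$ into the fraction fields of $T_{r,\rho}$ and $\C[[t]]$.  The
extensions take values in these rings, which are normal.
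\end{proof}

Since $B$ is integral over $A$, the extension of $\phi_r$ still has
values of norm at most $1$.  Fix indices $i_1,\dots,i_k$, and for
$\phi=\phi_u$ or $\phi_r$ define a power series by
$$
\alpha[\phi]=(\phi^*\alpha)
(\partial/\partial t_{i_1},\dots,\partial/\partial t_{i_k}).
$$
By naturality $\alpha[\phi_r]$ is independent of $\rho$.  Letting
$\rho\to1$ in Lemma \ref{lemma;estimate} we find that
\begin{equation}\label{equation;bound}
\abs{\alpha[\phi_r]_\mu}_r\le1\qquad\text{for all $\mu$.}
\end{equation}
Let $\alpha[\phi_*]\in{}^*\C[[t]]$ be the series defined by the
sequence $\alpha[\phi_{u_j}]$.

\begin{lemma}\label{lemma;scale}
For every $\alpha\in\Omega^{[k]}_B$ and every scale $r$ the series
$\alpha[\phi_*]$ is $r$-moderate and reduces to $\alpha[\phi_r]$.
\end{lemma}

\begin{proof}
Call $\alpha$ \emph{good at $r$} if this holds.  Sums of good forms
are good, and so are the K\"ahler forms of $A$.  We use induction on
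the height of $\eta_r$.  So fix a prime $\eta$ of the form $\eta_r$,
and assume that all forms are good at all scales $r'$ with
$\eta_{r'}\subsetneq\eta$.  Note that $\eta_{r'}\subseteq\eta_r$
whenever $r'$ is $r$-negligible.

Let $s_i$ and $\Sigma$ be as in the previous proof.  One component of
$\nu\inv(\Sigma)$ is birational to $\Sigma$, and the others do not
dominate $\Sigma$.  So there are $c\in A\setminus\eta$ and
$\beta\in\Omega^k_A$ such that $\gamma=c\alpha-\beta$ pulls back to
zero at the generic point of the first component.  Then $\gamma$
vanishes on that whole component, because any variety mapping to it is
dominated by one mapping to its resolution.  After multiplying $c$ and
$\beta$ by a suitable element of $A\setminus\eta$ we may assume that
$\gamma$ vanishes on all of $\nu\inv(\Sigma)$.  Let $\epsilon$ be the
exponent given by Lemma \ref{lemma;estimate} for $\gamma$ and the
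$s_i$.

\emph{Step 1: $\gamma$ is good at every $r$ with $\eta_r=\eta$.}  We
have $\gamma[\phi_r]=0$, so we must show that each coefficient
$x=\gamma[\phi_*]_\mu$ is $r$-negligible.  Choose an integer $d$ with
$\epsilon d>k+\abs\mu$.  Let $r'$ be the largest modulus of a
coefficient of degree less than $d$ in the series $\phi_*(s_i)$.  It
is $r$-negligible.

If $r'=0$, then for almost all $j$ the series $\phi_{u_j}(s_i)$ have
order at least $d$.  By Lemma \ref{lemma;estimate} for the $t$-adic
norm, $\gamma[\phi_{u_j}]$ has order at least $\epsilon d-k$, and so
$x=0$.  If $r'\ne0$, then $r'$ is a scale with
$\eta_{r'}\subsetneq\eta$, so $\gamma$ is good at $r'$.  For
$\rho=2^{-1/d}$ we have $\norm{\phi_{r'}(s_i)}\le\rho^d$ in
$T_{r',\rho}$, and Lemma \ref{lemma;estimate} gives
$$
\abs x_{r'}\le\rho^{\epsilon d-k-\abs\mu}<1.
$$
So $\abs x$ is bounded by a positive power of $r'$ and is therefore
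$r$-negligible.

\emph{Step 2: $\alpha$ is good at every $r$ with $\eta_r=\eta$.}  By
Step 1, $c\alpha$ is good at these scales.  Order the multi-indices by
degree and then lexicographically.  Let $\mu_r$ be the first exponent
which occurs in the nonzero series $\phi_r(c)$.  We use a second
induction, on $\mu_r$.  Write $\phi_*(c)=c'+c''$, where $c'$ consists
of the finitely many terms preceding $\mu_r$.  Then $c'$ is
$r$-negligible.

We claim that $c'\alpha[\phi_*]$ is $r$-negligible too.  If $c'\ne0$,
let $r'$ be the largest modulus of its coefficients.  Either
$\eta_{r'}\subsetneq\eta$, or $\eta_{r'}=\eta$ and $\mu_{r'}<\mu_r$.
In both cases $\alpha$ is good at $r'$.  By \eqref{equation;bound} the
coefficients of $\alpha[\phi_*]$ have modulus at most $(r')^{-1/2}$.
So those of $c'\alpha[\phi_*]$ are $O((r')^{1/2})$, which proves the
claim.

The series $c''$ is $r$-moderate, and its first coefficient
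$c''_{\mu_r}$ has an $r$-moderate inverse.  By the claim,
$c''\alpha[\phi_*]$ is $r$-moderate and reduces to
$\phi_r(c)\alpha[\phi_r]$.  The coefficient of $t^{\mu_r+\mu}$ in
$c''\alpha[\phi_*]$ is $c''_{\mu_r}\alpha[\phi_*]_\mu$ plus a moderate
combination of earlier coefficients of $\alpha[\phi_*]$.  It follows
recursively that $\alpha[\phi_*]_\mu$ is $r$-moderate and reduces to
$\alpha[\phi_r]_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition;pullback}]
Write $\alpha[\phi_u]=\sum g_\mu(u)t^\mu$.  Let $u_j\to u$ with
$u_j\ne u$.  Let $\delta\in{}^*\R^m$ be the class of $(u_j-u)$, and
take $r=\abs\delta$ and $\rho=1/2$.  The algebra $T_{r,\rho}$ contains
$\C[[t]]$, and $t\mapsto t+\delta$ is an automorphism of it which
commutes with the $\partial/\partial t_i$.  By Taylor's formula this
automorphism carries $\phi_u$ to $\phi_r$ on $A$, and hence on $B$ by
Lemma \ref{lemma;lift}.  Therefore
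$\alpha[\phi_r](t)=\alpha[\phi_u](t+\delta)$.  By Lemma
\ref{lemma;scale} this implies that
$$
\Bigl|g_\mu(u_j)-g_\mu(u)
-\sum_i(\mu_i+1)g_{\mu+e_i}(u)(u_j-u)_i\Bigr|\le\abs{u_j-u}^{3/2}
$$
for all $j$ in a set belonging to the ultrafilter.  The sequence was
arbitrary, so every $g_\mu$ is differentiable everywhere, with
$\partial_ig_\mu=(\mu_i+1)g_{\mu+e_i}$.  Thus $g_0$ is smooth and its
Taylor series at $u$ is $\alpha[\phi_u]$.

Letting $i_1,\dots,i_k$ vary, we obtain a smooth form $\alpha_q$ whose
Taylor series at each $u$ is the formal form defined by
$\phi_u^*\alpha$.  The naturality of $\phi^*\alpha$ and the uniqueness
in Lemma \ref{lemma;lift} give $\alpha_{q\circ h}=h^*\alpha_q$.  So
the $\alpha_q$ define an element of $\E^k(X)$.  Choose a nonzero $c\in
A$ such that $c\alpha$ is a K\"ahler form.  Then this element agrees
with $\alpha$ on the part of $X\prin$ where $c\ne0$.
\end{proof}

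\section{Taylor expansions}\label{section;taylor}

To finish the proof of Theorem \ref{theorem;criterion} we show that a
form satisfying \eqref{equation;criterion} is a combination of
reflexive forms with smooth coefficients.

\begin{lemma}\label{lemma;homogeneous}
Let $g$ be a $K$-invariant function on $Z$ which is smooth along every
smooth map into $Z$ and satisfies $g(sz)=s^wg(z)$ for all $s\in\R$,
where $w\ge0$ is an integer.  Then $cg=a$ for some $a,c\in A$ with
$c\ne0$ and $a/c\in B_w$.
\end{lemma}

\begin{proof}
We may assume that $g$ is real and that $Z\ne\{0\}$.  The real locus
of $N$ is $Z$.  Let $Q$ be a projective resolution, defined over $\R$,
of the normalization of $\PP(N)$, which is an isomorphism over the
smooth locus.  It is rationally connected by Lemma \ref{lemma;branch}.
The complexification of $Z^0$ at any point is a smooth branch of $N$,
so the connected manifold $Z^0\setminus\{0\}$ maps continuously to
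$Q(\R)$.  Hence a single component of $Q(\R)$ maps onto $\PP(Z)$.

The function $g$ defines a smooth section over $Q(\R)$ of the pullback
$\LL$ of $\mathcal O(w)$.  A real morphism $\PP^1\to Q$ gives a
homogeneous polynomial map $\R^2\to Z$.  Along this map $g$ is smooth
and homogeneous, and hence polynomial.  By Proposition
\ref{proposition;curves}, $g$ is given by a regular section of $\LL$.
Such a section is a rational function on $N$ which is integral over
$\R[N]$.  So $g$ satisfies on $Z$ a monic equation over $\R[N]$, as
well as an equation $c^2g=ca$ with $a,c\in\R[N]$ and $c\ne0$.  Now
average both equations over $K$.
\end{proof}

Let $P$ be the real locus of a resolution of $N$ defined over $\R$.
The natural map $\tau\colon P\to X$ is proper and surjective, and
$\tau\inv(X\prin)$ is dense in $P$.  The elements of $B$ pull back to
regular functions on $P$.  For $x\in X$ let $\hat A_x$ be the
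completion of $A$ at $x$ and put $\hat B_x=\hat A_x\otimes_AB$.  For
$y\in\tau\inv(x)$ there is a local homomorphism $\hat
B_x\to\hat{\mathcal O}_y$ to the ring of formal power series on $P$ at
$y$.

\begin{lemma}\label{lemma;taylor}
For each $g\in\E^0(X)$ there is a unique $\hat g\in\hat B_x$ which is
mapped to the Taylor series of $g\circ\tau$ at every
$y\in\tau\inv(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma;branch}, $\hat B_x$ is the completion of the
normal variety $Y$ at one point.  So it is a domain of dimension $2n$,
and it is the normalization of $\hat A_x$.  The analytic map
$p\circ\tau$ has generic rank $2n$ near $y$, so the image of $\hat
B_x\to\hat{\mathcal O}_y$ has dimension at least $2n$.  This
homomorphism is therefore injective, which proves uniqueness.

It also follows that Taylor expansion in $p$ is a well-defined map
$C^\infty(X)\to\hat A_x$.  This map identifies $\hat A_x$ with the
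completion of $C^\infty(X)$ at the maximal ideal of $x$.  Consequently
$\hat A_x$, its normalization $\hat B_x$, and their embeddings in
$\hat{\mathcal O}_y$ can be computed in the model $Z'/K'$ centred at
$x$.  In that model $\hat B_x=\prod_wB'_w$.

For $z\in Z'$ let $g_w(z)$ be the coefficient of $s^w$ in the Taylor
series of $g(sz)$ at $s=0$.  By Lemma \ref{lemma;homogeneous} we can
regard $g_w$ as an element of $B'_w$.  Its image in $\hat{\mathcal
O}_y$ is the Taylor series of $g_w\circ\tau$, as one sees by
multiplying by the denominator $c$.  Put $\hat g=\sum g_w$.  Near $y$
the map $\tau$ lifts smoothly to $Z'$.  Along a smooth curve through
$y$ the lift has the form $s\mapsto sz(s)$, where $z(s)$ is a smooth
curve in $Z'$.  Applying Taylor's formula in $s$ to the smooth
function $g(sz(s'))$ and setting $s'=s$ we get
$$
g(sz(s))=\sum_{w<d}g_w(sz(s))+O(s^d)
$$
for all $d$.  So $\hat g$ is mapped to the Taylor series of
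$g\circ\tau$.
\end{proof}

We pass from formal to smooth solutions by the following theorem of
Bierstone and Milman \cite{bierstone-milman}.  Let $\psi\colon
P\to\R^l$ be a proper regular map from a real algebraic manifold, let
$C$ be a matrix of regular functions on $P$, and let $g$ be a smooth
vector-valued function on $P$.  Suppose that for each $x\in\psi(P)$
there is a vector $h_x$ of formal power series at $x$ such that $g$
and $C\cdot(h_x\circ\psi)$ have the same Taylor series at all points
of $\psi\inv(x)$.  Then $g=C\cdot(h\circ\psi)$ for some smooth $h$ on
$\R^l$.

\begin{proposition}\label{proposition;local}
On a linear quotient every $k$-form $\alpha$ satisfying
\eqref{equation;criterion} belongs to $C^\infty(X)\cdot\Omega^{[k]}_B$.
Hence $\E^k(X)=C^\infty(X)\cdot\Omega^{[k]}_B$.
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_e$ generate $\Omega^{[k]}_B$ over $A$.  For
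$I=(i_1,\dots,i_k)$ write $v_I=(v_{p_{i_1}},\dots,v_{p_{i_k}})$.  Let
$x\in X$.  Applying Lemma \ref{lemma;taylor} to the functions
$\alpha(v_{f_1},\dots,v_{f_k})$ with $f_i\in A$ we obtain an
alternating multiderivation from $A$ to $\hat B_x$.  By the flatness
of $\hat A_x$ and Lemma \ref{lemma;symplectic} it is an element of
$$
\Hom_A(\Omega^k_A,\hat B_x)=\hat A_x\otimes_A\Hom_A(\Omega^k_A,B)
=\hat A_x\otimes_A\Omega^{[k]}_B.
$$
Thus the system of equations
$$
\alpha(v_I)\circ\tau=\sum_j(\alpha_j(v_I)\circ\tau)\,(h_j\circ p\circ\tau),
$$
with one equation for each $I$, has a formal solution along each fibre
of $p\circ\tau$.  By the Bierstone--Milman theorem it has a smooth
solution.  The $v_{p_i}$ span the tangent spaces of $X\prin$, so
$\alpha=\sum(h_j\circ p)\alpha_j$.  The last assertion now follows
from Lemma \ref{lemma;injective} and Proposition
\ref{proposition;pullback}.
\end{proof}

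Condition \eqref{equation;criterion} is preserved under multiplication
by smooth functions.  A partition of unity therefore reduces Theorem
\ref{theorem;criterion} to the case of a linear quotient, where it
follows from Proposition \ref{proposition;local}.  This completes the
proof of Theorems \ref{theorem;criterion} and \ref{theorem;derham}.

\section{Poisson cohomology}\label{section;poisson}

We return to an arbitrary quotient $X$ and to real coefficients.  The
\emph{Lichnerowicz complex} $\X(\mathcal P)$ of a Poisson algebra
$\mathcal P$ consists of the alternating multiderivations of $\mathcal
P$, with the Chevalley--Eilenberg differential.  Its cohomology is the
\emph{Poisson cohomology} of $\mathcal P$.  (For quasi-homogeneous
algebraic surfaces in $3$-space with an isolated singularity it was
computed by Pichereau \cite{pichereau}.)

\begin{theorem}\label{theorem;poisson}
The functions on $X$ which are smooth along smooth curves form a
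Poisson algebra $\E^0(X)$.  Evaluation on Hamiltonian vector fields is
an isomorphism of differential graded algebras
$\E(X)\cong\X(\E^0(X))$.  Hence the Poisson cohomology ring of
$\E^0(X)$ is $H(X,\R)$.
\end{theorem}

\begin{proof}
Contraction with the Poisson bivector is an operator $\Lambda$ which
is linear over functions.  It preserves reflexive forms by Lemma
\ref{lemma;symplectic}, so it preserves $\E(X)$ by Proposition
\ref{proposition;local}.  For $g\in\E^0(X)$ the operator $i(v_g)$ is,
up to sign, the commutator of $\Lambda$ with multiplication by $dg$,
so it too preserves $\E(X)$.  Hence $\E^0(X)$ is closed under the
bracket, and we obtain an injective homomorphism
$\E(X)\to\X(\E^0(X))$.

By Lemma \ref{lemma;injective}, $\E^0(X)$ is an algebra of smooth
functions on $X\prin$, and it contains all those of compact support.
So any multiderivation of it is local and is given by a multivector
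field on $X\prin$.  The corresponding form satisfies
\eqref{equation;criterion} and therefore belongs to $\E(X)$.
\end{proof}

\begin{corollary}\label{corollary;poisson}
The ring $H(X,\R)$ is a retract of the Poisson cohomology ring of
$C^\infty(X)$.  The two are isomorphic if the algebra $A$ of every
local model is normal.  This is the case if the identity component of
every stabilizer of a point of $Z$ is a torus or $\SU(2)$, or has a
$3$-large slice representation.
\end{corollary}

\begin{proof}
As above, $\X(C^\infty(X))$ is the complex of forms on $X\prin$ whose
values on the $v_f$ lie in $C^\infty(X)$.  So
$\Omega(X)\subseteq\X(C^\infty(X))\subseteq\E(X)$, and the composite
inclusion is a quasi-isomorphism.  If $A=B$ in every model, then
$\E^0(X)=C^\infty(X)$ by Proposition \ref{proposition;local}.  The
last assertion follows from \cite{hss}, since normality passes to the
invariants of a finite group.
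\end{proof}

For instance, on any symplectic quotient by a torus or by $\SU(2)$ the
Poisson derivations of $C^\infty(X)$ modulo the Hamiltonian ones form
the space $H^1(X,\R)$.  In general $\E^0(X)$ can be larger than
$C^\infty(X)$.

\begin{example}\label{example;functions}
Let $\SU(2)\times\SU(3)\times\U(1)$ act on quadruples consisting of a
vector $x\in\C^2$ and linear maps $a_1,a_2\colon\C^2\to\C^3$ and
$y\colon\C^3\to\C$, where the circle has weights $-3,1,1,2$.  On $Z$
the matrices $xx^*-\sum a_i^*a_i$ and $\sum a_ia_i^*-y^*y$ are scalar,
and $3\abs x^2=\sum\abs{a_i}^2+2\abs y^2$.  In suitable unitary bases
$$
x\in\C e_1,\qquad
a_i=\begin{pmatrix}m_i&n_i\\0&u_i\end{pmatrix},\qquad y=(y',y''),
$$
with $m_i,n_i,y'\in\C^2$.  The diagonal entries of the first two
conditions give
$$
\abs x^2=\abs m^2-\abs n^2-\abs u^2,\qquad
\abs{y'}^2=\abs m^2+\abs n^2-2\abs u^2+2\abs{y''}^2,
$$
and the third becomes $\abs n^2+\abs{y''}^2=0$.  So
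$g=\abs{a_1x}^2/\abs x^2$ is an eigenvalue of $a_1^*a_1$.  It is
therefore in $B$, and hence in $\E^0(X)$.  If $g$ were in
$C^\infty(X)$, it would by homogeneity be a combination of the
quadratic invariants $\abs x^2$, $\abs y^2$ and $\tr a_i^*a_j$.
Consider the point of $Z$ given by $x=m_1=(\sqrt2,0)$, $m_2=u=(0,1)$
and $y'=(1,0)$.  Interchanging $a_1$ and $a_2$ leaves the quadratic
invariants of this point unchanged, but changes $g$ from $2$ to $1$.
\end{example}

\section{Addendum}\label{section;addendum}

Nothing is lost by reducing at level zero.  Let $\mathcal O$ be any
coadjoint orbit, locally closed or not, with its topology as a
homogeneous space.  Then $M\times\mathcal O^-$ is a proper Hamiltonian
$G$-manifold, and its quotient at zero is $\Phi\inv(\mu)/G_\mu$ for
$\mu\in\mathcal O$.  Our results apply to this space, with the smooth
functions it inherits from $M\times\mathcal O^-$.

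We leave one question open.  When $C^\infty(X)\ne\E^0(X)$, as in
Example \ref{example;functions}, we do not know whether the Poisson
cohomology of $C^\infty(X)$ can be strictly larger than its retract
$H(X,\R)$.

\appendix

\section{Sections along rational curves}\label{section;curves}

Let $Q$ be a smooth projective real variety of positive dimension
whose complexification is rationally connected.  A morphism
$\phi\colon\PP^1\to Q$ is \emph{very free} if
$H^1(\phi^*TQ(-2))=0$.  The space of morphisms is smooth at such a
$\phi$, and evaluation at any two distinct points is a submersion
there.  Any two complex points of $Q$ lie on a very free curve.  We
also use two theorems of Koll\'ar.  Every real point lies on a very
free real curve \cite{kollar;local}.  If $U$ is Zariski open in $Q$
and $y\in U(\R)$, there is a real $\phi$ with $\phi(0)=y$ which
induces a surjection of algebraic fundamental groups
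$\pi_1(\phi\inv(U))\to\pi_1(U)$ \cite[1.2, 1.3]{kollar;fundamental}.

\begin{proposition}\label{proposition;curves}
Let $\LL$ be a globally generated line bundle on $Q$ and $\sigma$ a
smooth real section of $\LL$ over $Q(\R)$.  Suppose that
$\phi^*\sigma$ extends to a regular section of $\phi^*\LL$ for every
real $\phi\colon\PP^1\to Q$.  Then on each component $Q_0$ of $Q(\R)$
the section $\sigma$ agrees with an element of $H^0(Q,\LL)$.
\end{proposition}

\begin{proof}
Let $y_0\in Q_0$.  Let $W$ be a component, containing a real point, of
the variety of very free maps with $\phi(0)=y_0$, and let $F\colon
W\times\PP^1\to Q$ be the evaluation map.  Put $d=\deg\phi^*\LL$.
Each $d$-jet at $0$ extends to a unique regular section of
$\phi^*\LL$.  So the $d$-jet of $\sigma$ at $y_0$ determines a regular
section of $F^*\LL$, which by hypothesis equals $F^*\sigma$ at all
real points.  Since $F$ is a submersion off $W\times\{0\}$, it follows
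that $\sigma$ is a Nash section on some connected open set $O\subseteq
Q_0$.

The Zariski closure of the graph of $\sigma|_O$ is irreducible.  Over
some Zariski open $U\subseteq Q$ it is a finite \'etale cover
$\Gamma$.  Choose $y\in O\cap U$ and a real curve $\phi$ through $y$
which is surjective on fundamental groups.  Then $\phi^*\Gamma$ is
connected, and $\phi^*\sigma$ provides a section of it.  So $\Gamma$
has degree one, i.e.\ $\sigma$ agrees on $O\cap U$ with a rational
section $h$.

Suppose that $h$ has a pole, and let $b$ be a general complex point of
its polar divisor.  We construct a real curve through $y$ and $b$ by
the smoothing method of \cite{kollar;local}.  Take a very free complex
curve joining $y$ to $b$.  Attach it and its conjugate to the points
$\pm i$ of a real line which is mapped constantly to $y$.  This gives
a real map $f\colon C\to Q$ from a tree of rational curves.  Let
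$\Delta$ consist of the point $0$ of the line and of conjugate points
over $b$ and $\bar b$ on the other two components.  Then
$H^1(C,f^*TQ(-\Delta))=0$, because $H^1(\mathcal O(-1))=0$ on the line
and the other components are very free.  So $f$ deforms, with its
values on $\Delta$ fixed, to a real map $\phi\colon\PP^1\to Q$.  Now
$\phi^*h$ has a pole, whereas it agrees near $0$ with the regular
section $\phi^*\sigma$.  This contradiction shows that $h$ is regular.

Let $E$ be the interior in $Q_0$ of the set where $h=\sigma$.  A real
curve which meets $E$ satisfies $\phi^*h=\phi^*\sigma$.  If it is very
free, then the same holds for its small deformations, and so all its
real points are mapped into $E$.  Let $x$ be in the closure of $E$ and
let $\phi$ be a very free real curve with $\phi(0)=x$.  There is a
nearby real curve $\phi'$ with $\phi'(0)\in E$ and
$\phi'(\infty)=\phi(\infty)$.  Hence $\phi(\infty)\in E$, and so $x\in
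E$.  Thus $E$ is nonempty, open and closed, and therefore equal to
$Q_0$.
\end{proof}

\end{document}
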